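\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathptmx,hyperref}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sSpec}{Spec_s}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fU}{\mathfrak{U}}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
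\newtheorem{myeg}[mydef]{Example}
\newtheorem{rmk}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}
\newtheorem*{nothmc}{Theorem C}
\newtheorem*{nothmd}{Theorem D}
\newtheorem*{nothme}{Theorem E}

\begin{document}

\title{Classification and lifting of vector bundles on tropical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T10, 14C22}
\keywords{tropical scheme, tropical ideal, vector bundle, semiring scheme, monoid scheme, covering space, Picard group}

\begin{abstract}
Jun, Mincheva and Tolliver proved that vector bundles on an irreducible zero-sum free semiring scheme are sums of line bundles. We classify vector bundles without the irreducibility hypothesis. (1) On a subscheme of a tropical toric variety defined by tropical ideals, we describe all vector bundles by means of a finite poset and the monomials and binomials in the ideals. They are trivial in the affine case, while in the projective case it is undecidable whether they all split. (2) We find exactly when base change from a monoid scheme is bijective on vector bundles. (3) We show that the Picard group of an irreducible quasi-projective scheme is the colimit of the Picard groups of its tropicalizations, and we identify the obstruction to lifting in the reducible case. We also prove that saturated spectra of idempotent semirings have trivial Picard group, which corrects an earlier lifting theorem.
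\end{abstract}

\maketitle

\section{Introduction}

Tropicalization replaces a subvariety of a toric variety over a valued field by a polyhedral complex. J.~Giansiracusa and N.~Giansiracusa \cite{GG16} showed that this complex is the set of points of a scheme over the tropical semifield $\T$, cut out by equations called bend relations. Maclagan and Rinc\'on \cite{MR18} isolated the matroidal property of these equations in the notion of a tropical ideal. Since tropical schemes have structure sheaves, one can ask for their vector bundles, and for the relation of these to bundles on the original variety.

This study was begun by Jun, Mincheva and Tolliver. In \cite{JMT19} they computed Picard groups of tropical toric schemes. In \cite[Theorem A]{JMT20} they proved that a vector bundle on an \emph{irreducible} zero-sum free semiring scheme is uniquely a sum of line bundles, in analogy with work of Pirashvili on monoid schemes \cite{Pir15}. They later obtained equivariant versions, again for irreducible schemes \cite{JMT24}. Borger and Jun \cite{BJ24} compared the possible definitions of a vector bundle over a semiring. These results do not say what happens on reducible schemes. Even in the irreducible case, they do not determine the line bundles on the tropicalization of a general subvariety. We answer both questions.

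In \S\ref{sec:covers} we give the form that the splitting theorem takes in general. The description by covering spaces is modelled on that of Gross, Ulirsch and Zakharov for metric graphs \cite{GUZ22}. It is a short consequence of the structure of $\GL_n$ found in \cite{JMT20}.

\begin{nothma}[Theorem \ref{thm:covers}]
Let $X$ be a semiring scheme with zero-sum free stalks, for instance any scheme over $\T$. Every vector bundle of rank $n$ on $X$ is the pushforward of a line bundle on an $n$-fold covering space of $X$, and this pair is unique up to isomorphism. All bundles of rank $n$ are sums of line bundles if and only if all $n$-fold coverings are trivial.
\end{nothma}

The prime spectrum of a semiring is a large space, and Theorem A is useful only if its coverings and line bundles can be computed. We do this in \S\ref{sec:units} and \S\ref{sec:tropical}. Let $\cX$ be a subscheme of the tropical toric variety of a fan $\Sigma$, given by tropical ideals $I_\sigma$ for $\sigma\in\Sigma$. Every tropicalization is of this form. Let $P$ be the finite poset of cones with $1\notin I_\sigma$. Take the monoid of terms $c\chi^m$ on the chart of $\sigma$, impose the relations given by the monomials and binomials in $I_\sigma$, and let $\cU_\sigma$ be the group of units of the quotient. These groups form a sheaf $\cU$ on $P$. Our main theorem is the following.

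\begin{nothmb}[Theorem \ref{thm:main}]
Isomorphism classes of vector bundles of rank $n$ on $\cX$ correspond bijectively to isomorphism classes of pairs
\[
\bigl(\pi\colon Y\to P \text{ an $n$-fold covering},\quad \alpha\in H^1(Y,\pi^{-1}\cU)\bigr).
\]
All of these bundles are sums of line bundles if and only if $\pi_1(P)$, at every base point, has no proper subgroup of index at most $n$. If the ambient toric variety is affine, every vector bundle on $\cX$ is trivial.
\end{nothmb}

Every finitely presented group occurs as $\pi_1(P)$ for the tropicalization of a projective scheme, and no algorithm decides whether all vector bundles split. On the other hand, they do split for every subscheme of $\PP^r$ whose components have codimension at most $r/3$, and this bound is sharp (Corollary \ref{cor:projective}). Theorem B also gives new information for irreducible $\cX$. For example, $\Pic(\cX)$ is then finitely generated (Corollary \ref{cor:pic}).

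The same method applies to base change. Bijectivity in the next statement was proved in \cite[Theorem B]{JMT20} for idempotent semifields and irreducible monoid schemes having a suitable cover by spectra of cancellative monoids.

\begin{nothmc}[Theorem \ref{thm:basechange}]
Let $Z$ be any monoid scheme and $F$ any zero-sum free semifield. The map $\Vect_n(Z)\to\Vect_n(Z_F)$ is injective. It is bijective if and only if $H^1(Y,F^\times)=0$ for every $n$-fold covering $Y$ of $Z$. This holds whenever $Z$ is irreducible or $F$ is the Boolean semifield.
\end{nothmc}

In \S\ref{sec:lifting} we turn to lifting. Let $K$ be a field with a surjective valuation $K\to\T$ and valuation ring $\cO_K$. Payne \cite{Pay09} and Foster, Gross and Payne \cite{FGP14} recovered the analytification of a scheme from the system of its tropicalizations, and \cite{GG14} gives a scheme-theoretic version. We prove a counterpart for vector bundles. Here $\cN_X$ denotes the nerve of the family of irreducible components of $X$.

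\begin{nothmd}[Theorem \ref{thm:limit} and Corollary \ref{cor:single}]
Let $X$ be a nonempty $K$-scheme which admits a closed embedding in a toric variety, for instance a quasi-projective one. With $\iota$ running over such embeddings, there is an exact sequence
\[
H^1(\cN_X,\cO_K^\times)\longrightarrow\Pic(X)\longrightarrow\colim_\iota\Pic(\Trop(X,\iota))\longrightarrow H^2(\cN_X,\cO_K^\times).
\]
If $X$ is irreducible, the middle map is an isomorphism, and $\colim_\iota\Vect_n(\Trop(X,\iota))\simeq\Pic(X)^n/S_n$ for every $n$. If $X$ is geometrically integral, a single tropicalization has Picard group $\Pic(X)$ if and only if this group is finitely generated.
\end{nothmd}

For reduced projective schemes, the middle map can fail to be injective and can fail to be surjective (Examples \ref{eg:kernel} and \ref{eg:prism}).

A different lifting theorem is stated in \cite[Theorem E]{JMT20}. It identifies the Picard group of an integral affine variety with that of the saturated spectrum of a semiring of submodules. In \S\ref{sec:saturated} we classify vector bundles on saturated spectra, with the structure sheaf defined there.

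\begin{nothme}[Theorem \ref{thm:saturated}]
For every idempotent semiring $S$, isomorphism classes of vector bundles of rank $n$ on $\sSpec S$ correspond bijectively to isomorphism classes of $n$-fold coverings of $\sSpec S$. In particular $\Pic(\sSpec S)=0$.
\end{nothme}

Thus \cite[Theorem E]{JMT20} does not hold as stated. It becomes true with another sheaf constructed in the same paper, as we explain in Remark \ref{rmk:correction}. None of our proofs uses it.

The order of the sections is as follows. Definitions are collected in \S\ref{sec:prelim}, and Theorem A is proved in \S\ref{sec:covers}. The algebra needed for Theorems B and C is developed in \S\ref{sec:units}, and these theorems are proved in \S\ref{sec:tropical}. Theorems D and E occupy \S\ref{sec:lifting} and \S\ref{sec:saturated}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semirings and vector bundles}

Semirings are commutative. A semiring is \emph{zero-sum free} if $a+b=0$ forces $a=b=0$, and \emph{idempotent} if $1+1=1$. An idempotent semiring is zero-sum free, and is ordered by putting $a\le b$ when $a+b=b$. We use semiring notation in $\T=(\R\cup\{-\infty\},\max,+)$, so that $0$ and $1$ are its neutral elements and $\T^\times\simeq\R$. The Boolean semifield is $\B=\{0,1\}\subseteq\T$.

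A semiring $R$ is \emph{local} if its nonunits form an ideal. The only open neighborhood of this ideal in the prime spectrum $\Spec R$ is then the whole space. An \emph{idempotent pair} is a pair $(e,f)$ with $e+f=1$ and $ef=0$; the \emph{trivial} ones are $(1,0)$ and $(0,1)$. In a local semiring one of $e,f$ is a unit, so every idempotent pair is trivial.

Semiring schemes and monoid schemes are glued from prime spectra of semirings and of monoids with zero; see \cite[\S2]{JMT20}. A \emph{vector bundle} of rank $n$ on a semiringed space or monoid scheme $X$ is an $\cO_X$-module locally isomorphic to the coproduct of $n$ copies of $\cO_X$. We write $\Vect_n(X)$ for the set of isomorphism classes. A bundle \emph{splits} if it is a sum of line bundles.

For an abelian group $A$ we put $A\wr S_n=A^n\rtimes S_n$. We use the same notation for a sheaf of abelian groups, with the constant sheaf $S_n$.

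\begin{pro}[{\cite[Corollary 3.19]{JMT20}}]\label{pro:GL}
If $R\neq0$ is zero-sum free and has only trivial idempotent pairs, then diagonal and permutation matrices give an isomorphism $R^\times\wr S_n\simeq\GL_n(R)$.
\end{pro}

A finite poset $P$ is given the topology whose open sets are the downward closed sets. Its covering spaces are the contravariant functors from $P$ to sets which send all arrows to bijections. These correspond to the covering spaces of the order complex of $P$ \cite[\S1, Proposition 1]{Qui73}. We write $\pi_1(P)$ for the fundamental group of that complex.

\subsection{Tropical ideals and tropical schemes}

Fans are finite. Let $\Sigma$ be a fan with character lattice $M$, and put $M_\sigma=\sigma^\vee\cap M$. We write $f=\sum f_m\chi^m$ for an element of $\T[M_\sigma]$, and $\supp f=\{m\mid f_m\ne0\}$. A \emph{term} is an element $c\chi^m$ with $c\in\T$. The \emph{bend relations} of $f$ identify $f$ with each polynomial obtained by deleting one of its terms. For an ideal $I$, let $\mathcal{B}(I)$ be the congruence generated by the bend relations of all $f\in I$ \cite{GG16}.

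\begin{mydef}[\cite{MR18}]\label{def:tropical}
An ideal $I\subseteq\T[M_\sigma]$ is \emph{tropical} if it satisfies the following elimination axiom. Whenever $f,g\in I$ and $f_u=g_u\ne0$, there is $h\in I$ such that $h_u=0$, and for all $m$ one has $h_m\le f_m+g_m$, with equality if $f_m\ne g_m$.
\end{mydef}

\begin{mydef}
Let $I_\sigma\subseteq\T[M_\sigma]$, for $\sigma\in\Sigma$, be tropical ideals such that $I_\tau=I_\sigma\T[M_\tau]$ whenever $\tau$ is a face of $\sigma$. Put $R_\sigma=\T[M_\sigma]/\mathcal{B}(I_\sigma)$ and $\cX_\sigma=\Spec R_\sigma$. Then $R_\tau$ is a localization of $R_\sigma$ at a monomial, and the $\cX_\sigma$ glue to a semiring scheme $\cX$ with $\cX_\sigma\cap\cX_\tau=\cX_{\sigma\cap\tau}$. We call $\cX$ a \emph{matroidal tropical scheme} with fan $\Sigma$.
\end{mydef}

Throughout, $K$ is a field with a surjective valuation $\nu\colon K\to\T$. Let $\iota$ be a closed embedding of a $K$-scheme $X$ in the toric variety of $\Sigma$. Let $X_\sigma=\Spec K[M_\sigma]/J_\sigma$ be the preimage of the chart of $\sigma$. The $\T$-spans $I_\sigma$ of the polynomials $\nu(f)=\sum\nu(f_m)\chi^m$, for $f\in J_\sigma$, are tropical ideals \cite{MR18}. The resulting matroidal tropical scheme is the tropicalization $\Trop(X,\iota)$. It is functorial for maps of fans compatible with the embeddings \cite[Proposition 6.4.1]{GG16}.

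\section{Vector bundles and covering spaces}\label{sec:covers}

In this section we prove Theorem A. We work with semiringed spaces, because we shall apply the result to finite posets and to saturated spectra. Covering spaces need not be connected. A covering $\pi\colon Y\to X$ of a semiringed space carries the sheaf $\cO_Y=\pi^{-1}\cO_X$.

\begin{mydef}
A semiringed space is \emph{positive} if its stalks are nonzero, are zero-sum free, and have only trivial idempotent pairs.
\end{mydef}

The stalks of a semiring scheme are local, so it is positive as soon as they are zero-sum free.

\begin{lem}\label{lem:wreath}
Let $\cA$ be a sheaf of abelian groups on a space $X$. Then $H^1(X,\cA\wr S_n)$ is in bijection, naturally in $\cA$, with the set of isomorphism classes of pairs consisting of an $n$-fold covering $\pi\colon Y\to X$ and a class in $H^1(Y,\pi^{-1}\cA)$.
\end{lem}

\begin{proof}
Consider pairs consisting of an $n$-fold covering and a $\pi^{-1}\cA$-torsor on it. Such pairs, and isomorphisms between them, glue along open covers of $X$. Since there are finitely many sheets, every pair is locally on $X$ isomorphic to the trivial covering with the trivial torsor. An automorphism of the latter consists of a locally constant permutation of the sheets and a section of $\cA$ on each sheet. So its automorphism sheaf is $\cA\wr S_n$, and the pairs are classified by $H^1$ of this sheaf.
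\end{proof}

\begin{mythm}\label{thm:covers}
Let $X$ be a positive semiringed space.
\begin{enumerate}
\item The functor $(Y,\cL)\mapsto\pi_*\cL$ is an equivalence from the groupoid of $n$-fold coverings $\pi\colon Y\to X$ with a line bundle $\cL$ on $Y$ to the groupoid of vector bundles of rank $n$ on $X$.
\item The direct summands of $\pi_*\cL$ are the subsheaves $\pi_*(\cL|_{Y'})$ with $Y'\subseteq Y$ open and closed. If $X$ is connected, every vector bundle is a direct sum of indecomposable subbundles in exactly one way.
\item The bundle $\pi_*\cL$ splits if and only if $Y$ is a trivial covering. Hence all bundles of rank $n$ split if and only if all $n$-fold coverings are trivial.
\end{enumerate}
\end{mythm}

\begin{proof}
(1) On both sides objects and isomorphisms glue, and every object is locally isomorphic to the trivial one. On the automorphism sheaves of the trivial objects, the functor induces the map $\cO_X^\times\wr S_n\to\GL_n(\cO_X)$. This is an isomorphism on stalks by Proposition \ref{pro:GL}. The functor is therefore fully faithful, and it is essentially surjective because cocycles lift.

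(2) Let $e,f$ be the projections of a decomposition $\pi_*\cL=\cE_1\oplus\cE_2$. Write them as matrices over an open set on which $(Y,\cL)$ is trivial. As $e+f=1$, zero-sum freeness shows that both are diagonal. Then $(e_{ii},f_{ii})$ is an idempotent pair, so it is locally equal to $(1,0)$ or $(0,1)$. The points of $Y$ at which $e$ acts as $1$ form an open and closed set $Y'$, and $\cE_1=\pi_*(\cL|_{Y'})$. The converse is clear.

An open and closed subset of $Y$ is, locally on $X$, a union of sheets. If $X$ is connected, it is thus a covering of constant degree. Hence $Y$ has at most $n$ connected components, and these give the indecomposable summands.

(3) By (2), a splitting is a partition of $Y$ into $n$ coverings of degree one. For the last assertion, note that every covering carries the line bundle $\cO_Y$.
\end{proof}

Coverings of an irreducible space are trivial, so we recover \cite[Theorem A]{JMT20}. We also find that the split surjection of \cite[Theorem C]{JMT20} is a bijection.

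\begin{cor}
On a paracompact Hausdorff space $X$, isomorphism classes of topological $\T$-vector bundles of rank $n$ correspond bijectively to isomorphism classes of $n$-fold coverings.
\end{cor}

\begin{proof}
These bundles are the locally free modules over the sheaf of continuous $\T$-valued functions \cite[Proposition 5.1]{JMT20}, and this sheaf makes $X$ positive. A finite covering $Y$ is again paracompact Hausdorff, and $\cO_Y^\times$ is the sheaf of continuous real functions. Partitions of unity give $\Pic(Y)=0$.
\end{proof}

\section{Units in tropical coordinate semirings}\label{sec:units}

In this section we show that the coordinate semirings of a matroidal tropical scheme are local or zero, and that their units are terms. Both facts come from the following property.

\begin{mydef}
Let $F$ be a zero-sum free semifield. A semiring $R$ containing $F$ is \emph{rigid} over $F$ if, for $a,b\in R$, the relation $a+b\in F$ implies $a,b\in F$.
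\end{mydef}

\begin{lem}\label{lem:rigid}
A rigid semiring $R$ over $F$ is zero-sum free and local. If $Q\supseteq F$ is a multiplicative submonoid which generates $R$ under addition, then $R^\times=Q^\times$.
\end{lem}

\begin{proof}
If $a+b=0$, then $a,b\in F$, so $a=b=0$. If $a+b=u$ is a unit, then $au^{-1}$ and $bu^{-1}$ lie in $F$ and are not both zero, so $a$ or $b$ is a unit. Hence $R$ is local.

Suppose that $uv=1$, and write $u=\sum u_i$ and $v=\sum v_j$ with $u_i,v_j\in Q$. All the $u_iv_j$ lie in $F$, and one of them, say $c=u_1v_1$, is nonzero. Also $uv_1\in F$. Thus $u=c^{-1}(uv_1)u_1\in Q$. By symmetry $v\in Q$.
\end{proof}

For the next two statements, fix a tropical ideal $I\subseteq\T[M_\sigma]$ and put $R=\T[M_\sigma]/\mathcal{B}(I)$. The functional in the following proof is a cocircuit of a valuated matroid, in the sense of \cite{MT01}. We construct it directly from Definition \ref{def:tropical}.

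\begin{lem}\label{lem:coefficient}
Let $H\subseteq M_\sigma$ be finite and $e\in M_\sigma\setminus H$. Assume that
\begin{equation}\label{eq:independent}
\text{no $f\in I$ satisfies } e\in\supp f\subseteq H\cup\{e\}.
\end{equation}
If $a,b\in\T[M_\sigma]$ are supported in $H\cup\{e\}$ and are equal in $R$, then $a_e=b_e$.
\end{lem}

\begin{proof}
Multiplication by $\chi^m$ carries the bend relations of $f$ to those of $\chi^mf$. So the congruence of $\T$-modules generated by the bend relations of $I$ is already $\mathcal{B}(I)$. The equality of $a$ and $b$ is therefore a $\T$-linear consequence of the bend relations of finitely many elements of $I$. Let $E$ be a finite set containing their supports and $H\cup\{e\}$. Enlarge $H$ to a maximal subset of $E\setminus\{e\}$ satisfying \eqref{eq:independent}, and put $E'=E\setminus(H\cup\{e\})$.

For $u\in E'$, maximality gives $g^u\in I$ with $e\in\supp g^u\subseteq H\cup\{e,u\}$. By \eqref{eq:independent} its coefficient at $u$ is nonzero, and we scale this coefficient to $1$. Define $\varphi\colon M_\sigma\to\T$ by $\varphi(e)=1$, by $\varphi(u)=(g^u)_e$ for $u\in E'$, and by $\varphi=0$ elsewhere.

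We claim that for each $f\in I$ supported in $E$, the maximum of the elements $f_m\varphi(m)$ is zero or is attained at least twice. Suppose not, and take a counterexample $f$ for which $\supp f\cap E'$ is smallest. By \eqref{eq:independent}, this set contains some $u$. Eliminating $u$ from $f$ and $f_ug^u$ gives $h\in I$, supported in $E$, with
\[
h_u=0,\qquad h_m=f_m\quad(m\in E'\setminus\{u\}),\qquad h_e\le f_e+f_u\varphi(u).
\]
The last relation is an equality if $f_e\ne f_u\varphi(u)$. If the unique maximum for $f$ is attained at $e$ or at $u$, then $h_e$ equals that maximum. Otherwise $h_e$ is strictly below it. In both cases $h$ is a smaller counterexample, which proves the claim.

By the claim, the linear map $f\mapsto\sum f_m\varphi(m)$ respects the bend relations of every element of $I$ supported in $E$. So it takes the same value on $a$ and $b$. These values are $a_e$ and $b_e$.
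\end{proof}

Let $\Mon(R)\subseteq R$ be the multiplicative monoid of images of terms.

\begin{pro}\label{pro:units}
With the notation above, the following hold.
\begin{enumerate}
\item A term is zero in $R$ if and only if it lies in $I$.
\item Two distinct terms not in $I$ are equal in $R$ if and only if they have different exponents and their sum lies in $I$.
\item If $1\notin I$, then $R$ is rigid over $\T$. In particular, $R$ is local and $R^\times=\Mon(R)^\times$. The group $R^\times/\T^\times$ is finitely generated.
\end{enumerate}
\end{pro}

\begin{proof}
The conditions in (1) and (2) are sufficient by the bend relations. If $\chi^m\notin I$, Lemma \ref{lem:coefficient} with $H=\emptyset$ shows that the terms $c\chi^m$, for $c\in\T$, are pairwise distinct in $R$. This proves (1), and (2) for equal exponents.

Now let $a,b\notin I$ be terms with exponents $m\ne m'$, and suppose that $a\le b$ in $R$. Then $a+b=b$ in $R$, so \eqref{eq:independent} fails for $e=m$ and $H=\{m'\}$. Thus $a+cb\in I$ for some $c\in\T$, and $c\ne0$ since $a\notin I$. It follows that $a=cb$ in $R$. If moreover $a=b$ in $R$, then $c=1$ by the first paragraph. This proves (2).

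Let $1\notin I$. The first paragraph shows that $\T$ embeds in $R$. By the second, a term which is bounded above in $R$ by a constant is equal to a constant. If $x+y\in\T$, this applies to every term of a polynomial representing $x$, so $x\in\T$. Hence $R$ is rigid, and Lemma \ref{lem:rigid} applies with $Q=\Mon(R)$. Finally, $\Mon(R)/\T^\times$ is a finitely generated commutative monoid, and its unit group is generated by those generators which are units.
\end{proof}

\begin{rmk}\label{rmk:general}
The elimination axiom cannot be omitted. In \cite{JMT20} a tropical scheme may be defined by the bend relations of an arbitrary ideal, and every quotient $R$ of $\T[x]=\T[x_1,\dots,x_r]$ arises in this way. Indeed, let $I\subseteq\T[x,t]$ be generated by $1+t$ and by all $a+tg+t^2g$, where $a\in\T[x]$ is a term, $g\in\T[x]$, and $a\le g$ in $R$. The polynomials whose bend relations hold in $R$ after setting $t=1$ form an ideal containing these generators. Conversely, $\mathcal{B}(I)$ forces $t=1$ and all the inequalities $a\le g$. Hence $R\simeq\T[x,t]/\mathcal{B}(I)$.

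For example, the open subsets of a finite poset $P$ form a finite semiring under union and intersection, which is a $\T$-algebra through $\T\to\B$. Its spectrum is $P$. By Theorem \ref{thm:covers}, affine tropical schemes in this wider sense can have vector bundles that do not split. Theorem A applies to all such schemes, whereas Theorem B is a statement about matroidal ones.
\end{rmk}

\section{Vector bundles for tropical schemes and monoid schemes}\label{sec:tropical}

In this section we prove Theorems B and C. The following lemma moves vector bundles from a semiring scheme to a much smaller space.

\begin{lem}\label{lem:descent}
Let $\rho\colon X\to P$ be a continuous map from a semiring scheme to a topological space. Suppose that $P$ has a basis of open sets $V$ such that $\rho^{-1}(V)$ is the spectrum of a local zero-sum free semiring. Then $(P,\rho_*\cO_X)$ is positive, and $\rho_*$ is an equivalence between the categories of vector bundles on $X$ and on $(P,\rho_*\cO_X)$, preserving ranks and direct sums.
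\end{lem}

\begin{proof}
The stalks of $\rho_*\cO_X$ are filtered colimits of nonzero zero-sum free semirings with only trivial idempotent pairs, and they inherit these properties. A vector bundle $\cE$ on $X$ is trivial near the closed point of $\rho^{-1}(V)$, hence on all of $\rho^{-1}(V)$. So $\rho_*\cE$ is free on $V$, of the same rank. The unit and counit of the adjunction $(\rho^*,\rho_*)$ are isomorphisms on free modules of finite rank. Bundles on either space are free locally on $P$, so they are isomorphisms on all bundles.
\end{proof}

Let $\cX$ be a matroidal tropical scheme. Let $P=\{\sigma\in\Sigma\mid 1\notin I_\sigma\}$, ordered by inclusion, and let $\cU$ be the sheaf on $P$ with stalks $\cU_\sigma=\Mon(R_\sigma)^\times$. By Proposition \ref{pro:units}, the pair $(P,\cU)$ is read off from the monomials and binomials in the ideals $I_\sigma$, as described in the introduction.

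\begin{mythm}\label{thm:main}
Let $\cX$ be a matroidal tropical scheme.
\begin{enumerate}
\item Every vector bundle on a chart $\cX_\sigma$ is trivial.
\item The set $\Vect_n(\cX)$ is in natural bijection with the set of isomorphism classes of pairs $(Y,\alpha)$, where $\pi\colon Y\to P$ is an $n$-fold covering and $\alpha\in H^1(Y,\pi^{-1}\cU)$. In particular, $\Pic(\cX)\simeq H^1(P,\cU)$.
\item The bundle attached to $(Y,\alpha)$ splits if and only if $Y$ is trivial. If $P$ is connected, its indecomposable summands correspond to the components of $Y$.
\item All bundles of rank $n$ split if and only if $\pi_1(P)$, at every base point, has no proper subgroup of index at most $n$.
\end{enumerate}
\end{mythm}

\begin{proof}
By Proposition \ref{pro:units}, $R_\sigma$ is local for $\sigma\in P$ and is zero otherwise. This gives (1).

For $x\in\cX$, let $\rho(x)\in P$ be the smallest cone $\sigma$ with $x\in\cX_\sigma$. The sets $V_\sigma=\{\tau\in P\mid\tau\subseteq\sigma\}$, for $\sigma\in P$, form a basis of $P$, and $\rho^{-1}(V_\sigma)=\cX_\sigma$. So Lemma \ref{lem:descent} applies. The stalk of $\rho_*\cO_\cX$ at $\sigma$ is $R_\sigma$, and hence $(\rho_*\cO_\cX)^\times=\cU$ by Proposition \ref{pro:units}. Now (2) and (3) follow from Theorem \ref{thm:covers} for $(P,\rho_*\cO_\cX)$. For (4), a group has a nontrivial action on $n$ points exactly when it has a proper subgroup of index at most $n$.
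\end{proof}

\begin{cor}\label{cor:pic}
Let $\cX$ be a matroidal tropical scheme.
\begin{enumerate}
\item If $\cX$ is irreducible, or is the tropicalization of an irreducible scheme, then $\Pic(\cX)\simeq H^1(P,\cU/\T^\times)$ is finitely generated, and $\Vect_n(\cX)\simeq\Pic(\cX)^n/S_n$.
\item If the ideal of $\cX$ in the torus contains no monomial and no binomial, then restriction from the ambient tropical toric variety to $\cX$ is bijective on $\Vect_n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) In both cases the nonempty charts have a nonempty intersection, so $P$ has a least element. Then $P$ is irreducible, its coverings are trivial, and the constant sheaf $\T^\times$ is flasque. The sheaf $\cU/\T^\times$ has finitely generated stalks on a finite space, so its cohomology is finitely generated.

(2) No $I_\sigma$ contains a monomial or a binomial. Hence $(P,\cU)$ is the same as for the zero ideals.
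\end{proof}

Let $X\subseteq\PP^r_K$ be a nonempty closed subscheme. Let $\Delta(X)$ be the simplicial complex of sets $S\subseteq\{0,\dots,r\}$ such that some point of $X$ has $x_i\ne0$ for all $i\in S$. The charts of $\PP^r$ are indexed by the nonempty sets $S$. So the order complex of the poset $P$ of $\Trop(X)$ is the barycentric subdivision of $\Delta(X)$.

\begin{cor}\label{cor:projective}
For closed subschemes $X\subseteq\PP^r_K$, the following hold.
\begin{enumerate}
\item Every finitely presented group is $\pi_1(\Delta(X))$ for some union $X$ of coordinate subspaces with $\Delta(X)$ connected. No algorithm decides, given such an $X$, whether all vector bundles on $\Trop(X)$ split.
\item If every irreducible component of $X$ has codimension at most $c$ and $r\ge3c$, then all vector bundles on $\Trop(X)$ split. For every $c\ge1$, this fails for some $X$ when $r=3c-1$.
\end{enumerate}
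\end{cor}

\begin{proof}
(1) From a finite presentation one can compute a finite connected simplicial complex $\Delta$ with that fundamental group. The union $X$ of the coordinate subspaces indexed by its faces has $\Delta(X)=\Delta$. By Theorem \ref{thm:main}, all bundles on $\Trop(X)$ split exactly when the group has no proper subgroup of finite index. Bridson and Wilton \cite{BW15} proved that this property of finite presentations is undecidable.

(2) The complex $\Delta(X)$ is a union of simplices, one for each component of $X$, spanned by the coordinates which are nonzero at its generic point. Each simplex omits at most $c$ of the $r+1$ vertices, so any three of them meet. By the nerve theorem, $\Delta(X)$ is homotopy equivalent to a complex whose $2$-skeleton is that of a simplex. It is therefore simply connected.

If $r+1=3c$, divide the coordinates into three blocks of size $c$, and let $X$ be the union of the three subspaces on which one block vanishes. The three simplices meet in pairs and have no common vertex, so $\pi_1(\Delta(X))\simeq\Z$.
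\end{proof}

\begin{myeg}\label{eg:triangle}
Let $X=\{xyz=0\}\subseteq\PP^2$. Then $\Delta(X)$ is the boundary of a triangle. The stalk of $\cU$ is $\R$ at a vertex and $\R\times\Z$ at an edge. The connected $n$-fold covering $Y$ is a $3n$-gon, and $H^1(Y,\pi^{-1}\cU)\simeq\R\times\Z^{3n}$. The deck group $\Z/n$ acts trivially on $\R$, and on $\Z^{3n}$ by cyclic shifts through multiples of three places. Thus $\Trop(X)$ has indecomposable bundles of every rank $n$, and they are classified by $\R\times\bigl(\Z^{3n}/(\Z/n)\bigr)$.
\end{myeg}

We now consider the base change $Z_F$ of a monoid scheme $Z$. It is glued from the schemes $\Spec F[Q]$, where $\Spec Q$ runs over the affine open subsets of $Z$ and $F[Q]$ is the free $F$-module on $Q\setminus\{0\}$.

\begin{mythm}\label{thm:basechange}
Let $Z$ be a monoid scheme and $F$ a zero-sum free semifield. Then $\Vect_n(Z_F)$ is the set of isomorphism classes of triples $(Y,\beta,\cL)$, where $Y$ is an $n$-fold covering of $Z$, $\beta\in H^1(Y,F^\times)$ and $\cL\in\Pic(Y)$. Base change identifies $\Vect_n(Z)$ with the subset where $\beta=0$. In particular, base change is bijective if $Z$ is irreducible or $F=\B$.
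\end{mythm}

\begin{proof}
There is a continuous map $\rho\colon Z_F\to Z$ with $\rho^{-1}(\Spec Q)=\Spec F[Q]$. If $0\ne1$ in $Q$, then $F[Q]$ is rigid over $F$, since coefficients cannot cancel. By Lemma \ref{lem:rigid} it is local, with unit group $F^\times\times Q^\times$. Lemma \ref{lem:descent} and Proposition \ref{pro:GL} give
\[
\Vect_n(Z_F)\simeq H^1\bigl(Z,(F^\times\times\cO_Z^\times)\wr S_n\bigr).
\]
The automorphism group of the free $Q$-set of rank $n$ is $Q^\times\wr S_n$ \cite{Pir15}, so $\Vect_n(Z)\simeq H^1(Z,\cO_Z^\times\wr S_n)$. Base change is induced by the inclusion of the factor $\cO_Z^\times$. Lemma \ref{lem:wreath} now gives the first two assertions.

If $Z$ is irreducible, then $Y$ is a disjoint union of copies of $Z$, and constant sheaves on it are flasque. If $F=\B$, then $F^\times$ is trivial. In both cases $H^1(Y,F^\times)=0$.
\end{proof}

The factor $\R$ in Example \ref{eg:triangle} shows that base change to $\T$ need not be surjective, even for line bundles.

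\section{Lifting of vector bundles}\label{sec:lifting}

In this section $X$ is a nonempty $K$-scheme which admits a closed embedding in a toric variety. By an \emph{embedding} we mean such a closed embedding. A morphism $\iota'\to\iota$ is a map of fans compatible with the two embeddings. Any two embeddings receive morphisms from their product.

An embedding $\iota$ gives an affine open cover $\fU_\iota=\{X_\sigma\}_{\sigma\in\Sigma}$. A \emph{monomial} on $X_\sigma$ is the pullback of some $k\chi^m$ with $k\in K$ and $m\in M_\sigma$. Define a presheaf of groups on $X$ by
\[
G_n(V)=\bigl(\cO_X(V)^\times/\cO_K^\times\bigr)\wr S_n\quad(V\ne\emptyset),\qquad G_n(\emptyset)=1.
\]
We write $\check H^1(X,G_n)$ for its \v Cech cohomology, without sheafifying.

\begin{lem}\label{lem:monomial}
Let $R_\sigma$ be a coordinate semiring of $\Trop(X,\iota)$. Then $R_\sigma\ne0$ if and only if $X_\sigma\neq\emptyset$, and in that case
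\[
R_\sigma^\times\simeq\{u\in\cO_X(X_\sigma)^\times\mid u\text{ and }u^{-1}\text{ are monomials}\}/\cO_K^\times.
\]
\end{lem}

\begin{proof}
An element of $I_\sigma$ supported in a set $E$ is a $\T$-linear combination of polynomials $\nu(f)$ with $f\in J_\sigma$ supported in $E$. Thus $\chi^m\in I_\sigma$ if and only if $\chi^m\in J_\sigma$.

Suppose that $m\ne m'$ and $\chi^m,\chi^{m'}\notin J_\sigma$. There is at most one $k$ with $\chi^m-k\chi^{m'}\in J_\sigma$, and $\chi^m+c\chi^{m'}$ lies in $I_\sigma$ exactly when $k$ exists and $\nu(k)=c$. By Proposition \ref{pro:units}, the map $k\chi^m\mapsto\nu(k)\chi^m$ identifies the monoid of monomials on $X_\sigma$, modulo $\cO_K^\times$, with $\Mon(R_\sigma)$. It remains to take units.
\end{proof}

Hence $\GL_n(R_\sigma)$ is a subgroup of $G_n(X_\sigma)$. By Theorem \ref{thm:main}(1), a vector bundle on $\Trop(X,\iota)$ is given by a cocycle with values in the groups $\GL_n(R_{\sigma\cap\tau})$. We obtain maps
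\[
\theta_\iota\colon\Vect_n(\Trop(X,\iota))\longrightarrow\check H^1(X,G_n),
\]
compatible with pullback along morphisms of embeddings.

The next lemma supplies enough embeddings. Statements of this kind underlie \cite{Pay09} and \cite{FGP14}, where the latter uses W\l odarczyk's embedding construction. We give a direct proof of the version we need.

\begin{lem}\label{lem:embeddings}
Let $\iota$ be an embedding with fan $\Sigma$.
\begin{enumerate}
\item Let finitely many pairs $(\sigma,f)$ with $f\in\cO_X(X_\sigma)$ be given. There is a morphism $\iota'\to\iota$ under which the preimage of the chart of each $\tau\in\Sigma$ is the chart of a cone $\tau'$, and such that each $f$ is the pullback of a character regular on the chart of $\sigma'$. In particular $X_{\tau'}=X_\tau$.
\item Every open cover of $X$ is refined by $\fU_{\iota'}$ for some $\iota'\to\iota$.
\end{enumerate}
\end{lem}

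\begin{proof}
(1) By induction it suffices to treat one pair. Lift $f$ to $\tilde f\in K[M_\sigma]$, and let $A$ be the union of its support and $\{0\}$. For the primitive generator $v$ of a ray of $\Sigma$, put $d_v=\min_{a\in A}\langle a,v\rangle$. For $\tau\in\Sigma$, let $\tau'$ be the cone, in one more dimension, generated by $(0,1)$ and the vectors $(v,d_v)$ with $v\in\tau$. It is strongly convex.

If $\tau_1=\tau\cap m^\perp$ is a face of $\tau$, then $\tau_1'=\tau'\cap(m,0)^\perp$ is a face of $\tau'$, and it is the set of all points of $\tau'$ lying over $\tau_1$. Hence the cones $\tau'$ and their faces form a fan mapping to $\Sigma$, and the preimages of the charts are as stated.

The monoid of $\tau'$ consists of the pairs $(m,k)\in M\times\Z$ with $k\ge0$ and $\langle m,v\rangle+kd_v\ge0$ for all ray generators $v\in\tau$. For such a pair, $\chi^m\tilde f^k\in K[M_\tau]$. The surjections $\chi^{(m,k)}\mapsto\chi^m\tilde f^k$ define a closed embedding of the old toric variety in the new one, which is a section of the projection. Let $\iota'$ be its composite with $\iota$. Since $d_v=0$ for $v\in\sigma$, the character $\chi^{(0,1)}$ is regular on the chart of $\sigma'$, and it pulls back to $f$.

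(2) Cover each $X_\sigma$ by finitely many principal open sets $D(f)$, each inside a member of the given cover. Apply (1) to all these $f$. Each $D(f)$ is then $X_\tau$ for a face $\tau$ of $\sigma'$. These cones $\tau$ and their faces form a subfan whose toric variety still contains $X$ as a closed subscheme. This is the required embedding.
\end{proof}

Let $\cN_X$ be the simplicial complex whose vertices are the irreducible components of $X$ and whose faces are the sets of components having a common point.

\begin{mythm}\label{thm:limit}
With the notation above, the following hold.
\begin{enumerate}
\item The maps $\theta_\iota$ induce a bijection $\colim_\iota\Vect_n(\Trop(X,\iota))\simeq\check H^1(X,G_n)$.
\item There is an exact sequence of abelian groups
\[
H^1(\cN_X,\cO_K^\times)\longrightarrow\Pic(X)\longrightarrow\colim_\iota\Pic(\Trop(X,\iota))\longrightarrow H^2(\cN_X,\cO_K^\times).
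\]
\item If $X$ is irreducible, the middle map is an isomorphism, and $\colim_\iota\Vect_n(\Trop(X,\iota))\simeq\Pic(X)^n/S_n$.
\end{enumerate}
\end{mythm}

\begin{proof}
(1) By Lemma \ref{lem:embeddings}(2), a class in $\check H^1(X,G_n)$ is represented by a cocycle on some $\fU_\iota$. Its entries are represented by finitely many units on the sets $X_{\sigma\cap\tau}$. Apply Lemma \ref{lem:embeddings}(1) to these units and their inverses. By Lemma \ref{lem:monomial}, the cocycle now takes values in the groups $\GL_n(R_{\sigma'\cap\tau'})$. The charts of the cones $\sigma'$ cover $\Trop(X,\iota')$, so the class lies in the image of $\theta_{\iota'}$.

Now take two tropical bundles with the same image. After pulling back to the product of their embeddings, we may assume that they are given by cocycles on the same cover $\fU_\iota$. These become cohomologous on a refinement. We may take it to be $\fU_{\iota'}$ for some $\iota'\to\iota$, and we may use the refinement map given by the map of fans, since the induced map on $\check H^1$ does not depend on this choice. Apply Lemma \ref{lem:embeddings}(1) to the entries of the $0$-cochain relating the two cocycles, and to their inverses. The two bundles become isomorphic on the resulting tropicalization. This proves injectivity.

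(2) Let $C$ be the presheaf with value $\cO_K^\times$ on nonempty open sets and trivial value on $\emptyset$. The sequence $1\to C\to\cO_X^\times\to G_1\to1$ is exact as a sequence of presheaves, so it gives a long exact sequence in \v Cech cohomology. It remains to prove that $\check H^i(X,C)\simeq H^i(\cN_X,\cO_K^\times)$.

Every point has a neighborhood meeting only the components through that point. So we may restrict to finite covers $\fU$ by nonempty open sets such that the components meeting any one member have a common point. The \v Cech cohomology of $C$ on $\fU$ is the cohomology of the nerve of $\fU$.

Consider the relation $\eta\in V$ between generic points $\eta$ of $X$ and members $V$ of $\fU$. The sets of members which contain a common generic point form the nerve of $\fU$. The sets of generic points which lie in a common member form $\cN_X$. By Dowker's theorem \cite{Dow52}, the two complexes attached in this way to a relation have isomorphic cohomology, naturally for maps of relations. Refinements induce the identity on $\cN_X$, and the claim follows.

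(3) Here $\cN_X$ is a point, so $\check H^1(X,G_1)\simeq\Pic(X)$ by (2). Any finitely many nonempty open sets meet. Thus the permutation part $(s_{ij})$ of a $G_n$-cocycle on a cover by nonempty sets satisfies $s_{ij}=s_{i0}s_{j0}^{-1}$ for a fixed index $0$, and the cocycle is cohomologous to a diagonal one. A $0$-cochain relating two diagonal cocycles has the same permutation part on all members of the cover. Therefore $\check H^1(X,G_n)\simeq\check H^1(X,G_1)^n/S_n$.
\end{proof}

We say that a line bundle on $X$ \emph{lifts} a line bundle on $\Trop(X,\iota)$ if they have the same class in $\check H^1(X,G_1)$. By the theorem, a tropical line bundle has a lift exactly when its image in $H^2(\cN_X,\cO_K^\times)$ vanishes. For irreducible $X$ the lift exists and is unique, so there is a \emph{lifting map} $\Pic(\Trop(X,\iota))\to\Pic(X)$.

\begin{cor}\label{cor:single}
Let $X$ be geometrically integral. The lifting map is an isomorphism for some embedding if and only if $\Pic(X)$ is finitely generated.
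\end{cor}

\begin{proof}
The condition is necessary by Corollary \ref{cor:pic}. Conversely, suppose that it holds. Use Lemma \ref{lem:embeddings}(2) to choose $\iota$ such that generators of $\Pic(X)$ are trivial on every $X_\sigma$. Then $\check H^1(\fU_\iota,\cO_X^\times)=\Pic(X)$.

By Rosenlicht's unit theorem \cite{Ros57}, the group $\cO(V)^\times/K^\times$ is finitely generated for every geometrically integral $K$-variety $V$. So Lemma \ref{lem:embeddings}(1) gives $\iota'\to\iota$ for which all units on all the $X_{\sigma'}=X_\sigma$ are monomials. Then $R_{\sigma'}^\times=G_1(X_\sigma)$, and
\[
\Pic(\Trop(X,\iota'))\simeq\check H^1(\fU_\iota,G_1)\simeq\check H^1(\fU_\iota,\cO_X^\times).
\]
The second isomorphism holds because the nerve of the nonempty members of $\fU_\iota$ is a simplex.
\end{proof}

Both outer terms in Theorem \ref{thm:limit}(2) are needed.

\begin{myeg}\label{eg:kernel}
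On the triangle $\{xyz=0\}\subseteq\PP^2$, glue the trivial bundles on the three lines by $1$ at two of the nodes and by $u\in\cO_K^\times\setminus\{1\}$ at the third. The resulting line bundle has no nonzero global section, but its class in $\check H^1(X,G_1)$ is trivial.
\end{myeg}

\begin{myeg}\label{eg:prism}
We construct a tropical line bundle with no lift. Let $x_i,y_i$, for $i\in\Z/3$, be coordinates on $\PP^5$, and choose $c_i\in\cO_K^\times$ with $c_0c_1c_2\ne1$. Let $X$ be the reduced union of the planes $\Pi_0=\{y=0\}$ and $\Pi_\infty=\{x=0\}$ and the three quadrics
\[
Q_i=\{x_{i+2}=y_{i+2}=0,\quad x_iy_{i+1}=c_ix_{i+1}y_i\}.
\]
Put $t_i=y_i/x_i$. On $Q_i$ we have $t_{i+1}=c_it_i$, and $t_i$ defines a ruling $p_i\colon Q_i\to\PP^1$. Its fibers over $0$ and $\infty$ are $Q_i\cap\Pi_0$ and $Q_i\cap\Pi_\infty$.

Cover $X$ by the six standard charts. Take the transition function $1$ between two $x$-charts or two $y$-charts, and the unit $t_i$ between $\{x_i\ne0\}$ and $\{y_j\ne0\}$. For $i\neq k$, the set $\{x_ix_ky_j\ne0\}$ lies in one quadric, and $t_i/t_k$ is a constant in $\cO_K^\times$ there. So this is a $G_1$-cocycle. By Theorem \ref{thm:limit}(1), it comes from a line bundle on a tropicalization of $X$.

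Suppose that $\cL\in\Pic(X)$ is a lift. Apply Theorem \ref{thm:limit}(3) to each component. After replacing $\cL$ by its inverse if necessary, we find that $\cL|_{Q_i}\simeq p_i^*\cO(1)$, and that $\cL$ has nowhere vanishing sections $s_0$ on $\Pi_0$ and $s_\infty$ on $\Pi_\infty$. Let $a_i$ be the unique section on $Q_i$ equal to $s_0$ over $0$ and to zero over $\infty$. Let $b_i$ be the unique section equal to zero over $0$ and to $s_\infty$ over $\infty$. Then $b_i/a_i=\lambda_it_i$ with $\lambda_i\in K^\times$.

On the line $Q_i\cap Q_{i+1}$, which has coordinate $t_{i+1}$, the bundle $\cL$ has degree one. The sections $a_i$ and $a_{i+1}$ agree at two of its points, hence on the whole line. The same holds for $b_i$ and $b_{i+1}$. Thus $\lambda_i=c_i\lambda_{i+1}$ for all $i$. This gives $c_0c_1c_2=1$, a contradiction.
\end{myeg}

\section{Vector bundles on saturated spectra}\label{sec:saturated}

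Let $S$ be an idempotent semiring. An ideal of $S$ is \emph{saturated} if it is downward closed. Let $j\colon\sSpec S\to\Spec S$ be the inclusion of the subspace of saturated primes. Following \cite[Definition 7.3]{JMT20}, we give $\sSpec S$ the sheaf $j^{-1}\cO_{\Spec S}$. Its stalks are the local semirings $S_{\mathfrak p}$, so the space is positive. See \cite{GKMX26} for a recent account of this spectrum.

Put $D_s(f)=D(f)\cap\sSpec S$. We recall a standard fact. If $D_s(f)\subseteq\bigcup D(g_i)$, then $f^k\le c$ for some $k\ge1$ and some finite sum $c=\sum r_ig_i$. Otherwise the saturated ideal generated by the $g_i$ avoids the powers of $f$. It then lies in a saturated ideal maximal with this property, and such an ideal is prime, which is a contradiction. It follows that $D_s(f)$ is quasi-compact, and that every open neighborhood of $D_s(f)$ in $\Spec S$ contains some $D(c)$ with $f^k\le c$.

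\begin{lem}\label{lem:shrink}
Let $W\subseteq\Spec S$ be an open set containing $D_s(f_1)\cap\dots\cap D_s(f_r)$. Then there are open sets $W_i\supseteq D_s(f_i)$ of $\Spec S$ with $W_1\cap\dots\cap W_r\subseteq W$.
\end{lem}

\begin{proof}
Since $D_s(f)\cap D_s(g)=D_s(fg)$, induction reduces us to $r=2$. Choose $c$ and $k$ with $D(c)\subseteq W$ and $(f_1f_2)^k\le c$. As $(f_1f_2)^{2k}\le c^2$, we have
\[
(c+f_1^{2k})(c+f_2^{2k})=c\,(c+f_1^{2k}+f_2^{2k}).
\]
Put $W_i=D(c+f_i^{2k})$. The identity gives $W_1\cap W_2\subseteq D(c)$. A saturated prime containing $c+f_i^{2k}$ contains $f_i$, so $D_s(f_i)\subseteq W_i$.
\end{proof}

\begin{mythm}\label{thm:saturated}
Every vector bundle of rank $n$ on $\sSpec S$ is isomorphic to $\pi_*\cO_Y$ for an $n$-fold covering $\pi\colon Y\to\sSpec S$, which is unique up to isomorphism. In particular $\Pic(\sSpec S)=0$.
\end{mythm}

\begin{proof}
Let $\mathcal{G}$ be a sheaf on $\Spec S$. We first show that a section of $j^{-1}\mathcal{G}$ over $D_s(f)$ extends to a neighborhood in $\Spec S$. Cover $D_s(f)$ by finitely many sets $D_s(f_i)$ on which the section comes from a section $s_i$ of $\mathcal{G}$, defined near $D_s(f_i)$. The sections $s_i$ and $s_k$ agree on a neighborhood of $D_s(f_if_k)$. By Lemma \ref{lem:shrink} we may shrink their domains so that they agree on all overlaps. They then glue.

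Let $\cE$ be a bundle of rank $n$, given by a cocycle on a finite cover by sets $D_s(f_i)$. Taking $\mathcal{G}=\GL_n(\cO_{\Spec S})$, we extend the transition matrices to neighborhoods of the sets $D_s(f_if_k)$. The cocycle identities hold on neighborhoods of the sets $D_s(f_if_kf_l)$. By Lemma \ref{lem:shrink} there are open sets $W_i\supseteq D_s(f_i)$ on which the extended matrices form a cocycle. Their union contains some $D(c)$ with $1\le c$, and $D(c)\supseteq\sSpec S$. So $\cE$ is the restriction of a vector bundle $\cE'$ on the affine scheme $D(c)$.

The bundle $\cE'$ is generated by finitely many global sections. To see this, cover $D(c)$ by finitely many principal open sets on which it is free. A section over one of them, say $D(b)$, extends to each of the others after multiplication by a power of $b$. The extensions agree on overlaps after multiplication by a further power. It suffices to apply this to a basis over each member of the cover.

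Let $s$ be the sum of these generators. Let $\mathfrak p$ be a saturated prime, and choose any basis of $\cE'_{\mathfrak p}$. For each coordinate, some generator has a unit in that coordinate, because $S_{\mathfrak p}$ is local. The maximal ideal of $S_{\mathfrak p}$ is downward closed, so every coordinate of $s$ is a unit.

Now write $\cE=\pi_*\cL$ as in Theorem \ref{thm:covers}. Then $s$ is a section of $\cL$ which generates it at every point of $Y$. Hence $\cL\simeq\cO_Y$. The uniqueness of $Y$ is part of Theorem \ref{thm:covers}.
\end{proof}

\begin{rmk}\label{rmk:correction}
Let $A$ be a finitely generated $K$-algebra which is a domain, and let $S=\mathbb{S}_{\mathrm{fg}}(A)$ be the semiring of its finitely generated $\cO_K$-submodules. In \cite[Theorem E]{JMT20} it is asserted that $\Pic(\Spec A)\simeq\Pic(\sSpec S)$. By Theorem \ref{thm:saturated}, this fails whenever $\Pic(\Spec A)\ne0$. An elliptic curve minus its origin, over an algebraically closed $K$, is an example.

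The difficulty lies in \cite[Theorem 7.8]{JMT20}, which identifies $j^{-1}\cO_{\Spec S}$ with the sheaf $\mathcal{F}\colon D_s(\langle f\rangle)\mapsto\mathbb{S}_{\mathrm{fg}}(A_f)$. Its proof compares $j_*\mathcal{F}$ and $\cO_{\Spec S}$ on the sets $D(\langle f\rangle)$, and these need not form a basis of $\Spec S$.

With $\mathcal{F}$ as the structure sheaf, the asserted isomorphism does hold. Indeed, for $f\neq0$ the semiring $\mathbb{S}_{\mathrm{fg}}(A_f)$ is rigid over $\T=\mathbb{S}_{\mathrm{fg}}(K)$ and is generated under addition by principal submodules. By Lemma \ref{lem:rigid}, its unit group is $A_f^\times/\cO_K^\times$. Under the homeomorphism $\sSpec S\simeq\Spec A$ of \cite[Theorem 7.6]{JMT20}, the Picard group of $\mathcal{F}$ is therefore $\check H^1(\Spec A,G_1)$. By Theorem \ref{thm:limit}, this is $\Pic(\Spec A)$. Thus Theorem D contains the corrected statement.
\end{rmk}

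\begin{thebibliography}{GKMX26}

\bibitem[BJ24]{BJ24} J.~Borger and J.~Jun, \emph{Facets of module theory over semirings}, arXiv:2405.18645.

\bibitem[BW15]{BW15} M.~R.~Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem[Dow52]{Dow52} C.~H.~Dowker, \emph{Homology groups of relations}, Ann. of Math. (2) \textbf{56} (1952), 84--95.

\bibitem[FGP14]{FGP14} T.~Foster, P.~Gross and S.~Payne, \emph{Limits of tropicalizations}, Israel J. Math. \textbf{201} (2014), 835--846.

\bibitem[GG14]{GG14} J.~Giansiracusa and N.~Giansiracusa, \emph{The universal tropicalization and the Berkovich analytification}, arXiv:1410.4348.

\bibitem[GG16]{GG16} J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of tropical varieties}, Duke Math. J. \textbf{165} (2016), 3379--3433.

\bibitem[GKMX26]{GKMX26} R.~Gualdi, A.~Kuhrs, M.~Mayo Garcia and X.~Xarles, \emph{Scheme theory for commutative semirings}, arXiv:2601.14136.

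\bibitem[GUZ22]{GUZ22} A.~Gross, M.~Ulirsch and D.~Zakharov, \emph{Principal bundles on metric graphs: the $\GL_n$ case}, arXiv:2206.10219.

\bibitem[JMT19]{JMT19} J.~Jun, K.~Mincheva and J.~Tolliver, \emph{Picard groups for tropical toric schemes}, Manuscripta Math. \textbf{160} (2019), 339--357.

\bibitem[JMT20]{JMT20} J.~Jun, K.~Mincheva and J.~Tolliver, \emph{Vector bundles on tropical schemes}, arXiv:2009.03030.

\bibitem[JMT24]{JMT24} J.~Jun, K.~Mincheva and J.~Tolliver, \emph{Equivariant vector bundles on toric schemes over semirings}, arXiv:2406.06933.

\bibitem[MR18]{MR18} D.~Maclagan and F.~Rinc\'on, \emph{Tropical ideals}, Compos. Math. \textbf{154} (2018), 640--670.

\bibitem[MT01]{MT01} K.~Murota and A.~Tamura, \emph{On circuit valuation of matroids}, Adv. in Appl. Math. \textbf{26} (2001), 192--225.

\bibitem[Pay09]{Pay09} S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. \textbf{16} (2009), 543--556.

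\bibitem[Pir15]{Pir15} I.~Pirashvili, \emph{On cohomology and vector bundles over monoid schemes}, J. Algebra \textbf{435} (2015), 33--51.

\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Ros57]{Ros57} M.~Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. (4) \textbf{43} (1957), 25--50.

\end{thebibliography}

\end{document}
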